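\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ws}{ws}
\DeclareMathOperator{\Sch}{Sch}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\seq}{\subseteq}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{notation}{Notation}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
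\calclayout

\begin{document}

\title{Polynomial bounds for atypical intersections in $Y(1)^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Unlikely intersection, Zilber--Pink, Mordell--Lang, Hecke orbit, $j$-function, Ax--Schanuel}
\subjclass[2020]{11G18, 14G35, 12H05}

\begin{abstract}
Let $\Gamma\seq Y(1)^n$ be generated by finitely many Hecke orbits. By a theorem of Aslanyan, a subvariety $V$ of $Y(1)^n$ has finitely many maximal $\Gamma$-atypical subvarieties. We prove that the sum of their degrees is $O_\Gamma(D^{9n^2})$ whenever $V$ is defined by equations of degree at most $D$ with arbitrary complex coefficients. For the maximal $\Gamma$-special subvarieties we obtain $O_\Gamma(D^{3n})$, where the exponent is optimal up to a factor of $3$. For orbits of singular moduli our bound is optimal up to logarithms. Assuming a zero-free half-plane for quadratic Dirichlet $L$-functions, we obtain polynomial bounds for every structure of finite rank, and in particular in the Andr\'e--Oort theorem.
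\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Zilber--Pink conjecture}
We identify $Y(1)$ with $\C$ and write $\Phi_N$ for the modular polynomials. A \emph{weakly special} subvariety of $\C^n$ is an irreducible component of a system of equations $\Phi_N(x_i,x_k)=0$ and $x_i=c_i$. It is \emph{special} if its constant coordinates are singular moduli. Let $S$ be weakly special and $V\seq S$. For a weakly special $T\seq S$, a component $X$ of $V\cap T$ is \emph{atypical in $S$} if
\[\dim X>\dim V+\dim T-\dim S.\]

The Zilber--Pink conjecture predicts that, as $T$ ranges over the special subvarieties of a special $S$, only finitely many such $X$ are maximal. It is open for $Y(1)^n$. Recent preprints treat curves in $Y(1)^3$ \cite{Pap} and the analogue for abelian varieties over $\overline{\Q}$ \cite{OAI}.

\subsection{$\Gamma$-special varieties and the Mordell--Lang conjecture}
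We follow the terminology of \cite{Asl}.

\begin{definition}
\begin{itemize}[leftmargin=0.5cm]
\item[]
\item For $\Xi\seq\C$ let $\overline\Xi$ be the union of the Hecke orbits of its elements. The set $\Gamma=\overline\Xi^{\,n}$ is a \emph{structure of finite rank} if all but finitely many elements of $\Xi$ are singular moduli. We call $\Gamma$ \emph{finitely generated} if $\Xi$ can be taken finite.
\item A \emph{$\Gamma$-special} variety is a weakly special variety which meets $\Gamma$.
\item Let $\langle X\rangle_{\ws}$ be the smallest weakly special variety containing an irreducible variety $X$. An atypical component $X$ as above is \emph{$\Gamma$-atypical} if $\langle X\rangle_{\ws}$ is $\Gamma$-special.
\end{itemize}
\end{definition}

The modular Mordell--Lang theorem of Habegger and Pila \cite{HP12,Pil} says that $V$ has finitely many maximal $\Gamma$-special subvarieties. Aslanyan combined it with the Ax--Schanuel theorem to prove the following result, along with its semiabelian analogue.

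\begin{theorem}[\cite{Asl}]\label{thm-old}
If $\Gamma\seq Y(1)^n$ has finite rank and $S$ is $\Gamma$-special, then each $V\seq S$ has finitely many maximal $\Gamma$-atypical subvarieties in $S$.
\end{theorem}

This has since been carried over to other Shimura varieties \cite{AD,BaD}, the required Mordell--Lang statement being known in abelian type \cite{RY}. These results are qualitative. Automatic uniformity \cite{Sca}, used in \cite[Section 4]{Asl}, gives bounds which are uniform in algebraic families of $V$, but it says nothing about their growth with $\deg V$.

For abelian varieties, Mordell--Lang bounds polynomial in $\deg V$ go back to R\'emond \cite{Rem}. In $Y(1)^n$ such bounds were obtained by Freitag and Scanlon \cite{FS}, and sharpened by Binyamini \cite{Bin17}, for Hecke orbits of \emph{transcendental} numbers. Their method uses a derivation which does not vanish on the generators. The bounds that come from point counting, as in \cite{Bin22}, depend on the field of definition of $V$. For algebraic generators we know of no earlier bound that is polynomial in $\deg V$ and independent of that field, even for plane curves.

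\subsection{Main results and key ideas of the proofs}
The degree of a variety is the sum of the degrees of its components. A variety is \emph{defined in degree $D$} if it is the zero set of polynomials of degree at most $D$, where $D\geq1$. This is the case if its degree is at most $D$.

\begin{theorem}\label{thm-atyp}
Let $\Gamma\seq Y(1)^n$ be finitely generated. There is a constant $c=c(\Gamma)$ with the following property. If $S$ is $\Gamma$-special and $V\seq S$ is defined in degree $D$, then the sum of the degrees of the maximal $\Gamma$-atypical subvarieties of $V$ in $S$ is at most $cD^{9n^2}$.
\end{theorem}

The main step is a quantitative Mordell--Lang theorem.

\begin{theorem}\label{thm-ML}
Let $\Gamma\seq Y(1)^n$ be finitely generated and let $V\seq Y(1)^n$ be defined in degree $D$. The sum of the degrees of the maximal $\Gamma$-special subvarieties of $V$ is at most $cD^{3n}$, where $c=c(\Gamma)$. If $\Gamma$ consists of special points, the sum is at most $cD^n(\log 2D)^{Cn^3}$ with $C$ absolute.
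\end{theorem}

The constant $c$ depends only on $n$, the number of generators, their CM fields, and the index $B$ in the open image theorem (Lemma \ref{lem-galois}).

A general structure of finite rank may involve infinitely many CM fields. To handle these we need the following weak form of the generalised Riemann hypothesis.

\begin{itemize}
\item[(Z)] There is $\theta<1$ such that the $L$-functions of quadratic Dirichlet characters have no zeros with real part greater than $\theta$.
\end{itemize}

\begin{theorem}\label{thm-Z}
Assume \textup{(Z)}. For every structure $\Gamma\seq Y(1)^n$ of finite rank, the sums in Theorems \ref{thm-atyp} and \ref{thm-ML} are at most $cD^{\kappa}$, where $c=c(\Gamma,\theta)$ and $\kappa=\kappa(n,\theta)$.
\end{theorem}

The example $V=\Lambda^n$, with $\Lambda\seq\overline\Xi$ of size $D$, shows that none of the exponents can be smaller than $n$. We have not reached the exponent $n$ for non-special orbits, nor removed (Z) from Theorem \ref{thm-Z}. Theorems \ref{thm-atyp} and \ref{thm-ML} are unconditional.

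The key idea is to make differential algebra available for algebraic generators. Replace a non-special generator $\xi$ by $\xi+t$. Each point of $V\cap\Gamma$ then becomes a tuple of algebraic functions of $t$ satisfying a fixed differential equation. These tuples no longer lie on $V$. However, an interpolation determinant formed from their $2$-jets vanishes to high order at $t=0$. By the open image theorem it does so at a fixed proportion of all places above $t=0$, and this forces it to vanish identically. So the $2$-jets satisfy a polynomial equation of degree $O(D)$ over $\overline{\C(t)}$, which can be differentiated. This is the content of Proposition \ref{prop-lift}.

The determinant is in the spirit of Bombieri and Pila \cite{BP}. The differential step follows Hrushovski and Pillay \cite{HrP} and \cite{FS}, and the control of degrees adapts the induction of Amoroso and Viada \cite{AV}. For special points we use Edixhoven's idea \cite{Edi} of comparing Galois conjugates with Hecke translates, but with primes of size $O(\log D)$.

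\section{Cutting by hypersurfaces of small degree}

In this section we work in $\A^m$ over an algebraically closed field of characteristic zero.

\begin{notation}
A \emph{$k$-component} is an irreducible component of a variety defined in degree $k$. By B\'ezout's theorem its degree is at most $k^m$. For $A\seq\A^m$ let $H(A,l)$ be the dimension of the space of functions on $A$ given by polynomials of degree at most $l$. The letter $C$ denotes absolute constants, which may change from line to line.
\end{notation}

\begin{lemma}\label{lem-hilb}
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=0.8cm]
\item[]
\item If $\dim W\leq d$ then $H(W,l)\leq\deg W\binom{l+d}{d}$.
\item If $Z$ is a union of $d$-dimensional components of a variety defined in degree $k$, then $H(Z,l)\geq\frac34\deg Z\binom{l+d}{d}$ for $l\geq4m^2k$.
\item If $Z$ is a $k$-component, the polynomials of degree at most $mk$ vanishing on $Z$ generate its ideal at its generic point.
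\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Chardin's bound \cite{Cha}, summed over components. In the situation of (b), \cite[Corollaire 3]{CP} gives $H(Z,l)\geq\deg Z\binom{l-mk+d}{d}$ for $l>mk$. This binomial coefficient is at least $(1-m^2k/l)\binom{l+d}{d}$.

For (c) we may assume $Z\neq\A^m$. Let $\mathfrak a$ be the ideal sheaf on $\mathbb P^m$ generated by the equations, and let $\lambda\leq m$ be its log canonical threshold at the generic point of $Z$. At that point the multiplier ideal $\mathcal J=\mathcal J(\mathfrak a^\lambda)$ is proper and radical, hence is the ideal of $Z$. By Nadel vanishing \cite[Section 9.4]{Laz}, $\mathcal J(l)$ has no higher cohomology when $l+m+1>\lambda k$. So $\mathcal J$ is $mk$-regular and $\mathcal J(mk)$ is globally generated.
\end{proof}

\begin{lemma}\label{lem-sep}
Let $Z$ be a $k$-component of dimension $d$, and let $l=4m^2k$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=0.8cm]
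\item If $\dim W<d$ and $\deg W\leq k\deg Z$, then some polynomial of degree at most $l$ vanishes on $W$ but not on $Z$.
\item If $Z'\neq Z$ is a $k$-component of dimension $d$, then $Z\cap Z'$ lies in a variety of dimension less than $d$ and degree at most $l\max(\deg Z,\deg Z')$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), Lemma \ref{lem-hilb} gives $H(W,l)<H(Z,l)$. For (b) it suffices, by B\'ezout, to find a polynomial of degree at most $l$ vanishing on exactly one of $Z$ and $Z'$. Suppose there is none. Then both are components of the variety defined by their two systems of equations together, and $H(Z\cup Z',l)=H(Z,l)=H(Z',l)$. Lemma \ref{lem-hilb} now gives $\frac34(\deg Z+\deg Z')\leq\min(\deg Z,\deg Z')$, which is absurd.
\end{proof}

\begin{definition}
Let $\cA$ be a family of Zariski irreducible subsets of $\A^m$, for instance a set of points. An irreducible variety $Z$ can be \emph{cut in degree $l$} (for $\cA$) if some polynomial of degree at most $l$ vanishes on all members of $\cA$ contained in $Z$, but not on $Z$.
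\end{definition}

If $Z$ contains no member of $\cA$, it is cut by the constant $1$.

\begin{lemma}[cf.\ \cite{AV}]\label{lem-descent}
Let $\cT$ be a class of irreducible varieties and let $1\leq k_0\leq\dots\leq k_{m+1}=k_*$. Assume that, for each $i\leq m$, every $k_i$-component not in $\cT$ can be cut in degree $k_{i+1}$. Then there are irreducible varieties $P_\nu$ with $\sum_\nu\deg P_\nu\leq k_*^m$ such that every member of $\cA$ lies in some $P_\nu$, and every $P_\nu$ lies in a $k_*$-component belonging to $\cT$.
\end{lemma}

\begin{proof}
Let $P$ be irreducible and contained in no $k_*$-component belonging to $\cT$. We claim that $P$ can be cut in degree $k_*$. Let $B_i$ be the zero set of all polynomials of degree at most $k_i$ which vanish on the members of $\cA$ contained in $P$. If the claim fails, then $B_0\supseteq\dots\supseteq B_{m+1}\supseteq P$. For $i\leq m$, a component of $B_i$ containing $P$ is not in $\cT$, so by hypothesis it is not contained in $B_{i+1}$. Hence the largest dimension of such a component drops $m+1$ times, which is impossible.

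Now start from $P=\A^m$. Whenever the claim applies, replace $P$ by the components of its intersection with the cutting hypersurface. The process stops, and by B\'ezout it never increases $\sum_P k_*^{\dim P}\deg P$.
\end{proof}

\section{Weakly optimal varieties}

Two non-constant coordinates on an irreducible variety $X\seq\C^n$ are in the same \emph{Hecke class} if they satisfy a modular equation. The number of classes is $\dim\langle X\rangle_{\ws}$. The \emph{defect} of $X$ is $\delta(X)=\dim\langle X\rangle_{\ws}-\dim X$. We call $X\seq V$ \emph{weakly optimal} in $V$ if $\delta(X')>\delta(X)$ for all irreducible $X'$ with $X\subsetneq X'\seq V$. A point of $V$ is weakly optimal exactly when it lies on no weakly special curve contained in $V$. Such points will be called \emph{isolated}.

Write $\Sch(x)=(x''/x')'-\frac12(x''/x')^2$ and
\[\chi(x)=\Sch(x)+\frac{x^2-1968x+2654208}{2x^2(x-1728)^2}\,x'^2.\]
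The differential equation of $j$ says that $\chi(j(w))=\Sch(w)$ for every non-constant function $w$. We use two forms of the Ax--Schanuel theorem.

\begin{theorem}[\cite{PT}]\label{thm-AS}
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=0.8cm]
\item[]
\item Let $U\seq\mathbb H^n$ be a connected complex manifold contained in an algebraic variety of dimension $s$. Then the Zariski closure of $j(U)$ has defect at most $s-\dim U$.
\item Let $w_i,x_i$, $1\leq i\leq s$, be non-constant elements of a differential field of characteristic zero, with $\chi(x_i)=\Sch(w_i)$ and no modular relation between two of the $x_i$. Then the elements $w_i$, $x_i$, $dx_i/dw_i$, $d^2x_i/dw_i^2$ have transcendence degree at least $3s+1$ over the constants.
\end{enumerate}
\end{theorem}

\begin{notation}
The \emph{jet} of a non-constant function $x$ is the triple $(x,y,z)$ with $y=x'/(x(x-1728))$ and $z=x''/x'$. In these coordinates the equation $\chi(x)=0$ becomes the vector field
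\[v=x(x-1728)y\,\partial_x+\big(yz-(2x-1728)y^2\big)\partial_y+\tfrac12\big(z^2-(x^2-1968x+2654208)y^2\big)\partial_z,\]
which raises the degree of a polynomial by at most $3$. For $I\seq\{1,\dots,n\}$ let $E_I$ be the affine space with coordinates $x_i$ for $i\in I$ and $x_i,y_i,z_i$ for $i\notin I$. Its dimension is $m=3n-2|I|$. Let $v_i$ be the copy of $v$ in the $i$-th triple. Let $E_I^\circ$ be the open set where $x_i(x_i-1728)y_i\neq0$ for all $i\notin I$. We write $\pr:E_I\to\A^n$ for the projection to the $x$-coordinates, and $\pr_I:\C^n\to\C^I$ for the projection to the coordinates in $I$.
\end{notation}

The next result is an explicit form of the geometric Zilber--Pink theorem of \cite{HP16}. Effective versions appear in \cite{PS,BiD}. We give a proof because we need this particular bound.

\begin{proposition}\label{prop-geom}
Let $V\seq\C^n$ be defined in degree $D$, and put
\[\Delta=\Delta(n,D)=\big((6n^2)^{3n+1}D\big)^{3n}.\]
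There are at most $c(n)\Delta$ triples $(I,T,W)$, where $T$ is weakly special without constant coordinates and $W\seq V\cap(\C^I\times T)$ is irreducible of degree at most $\Delta$, with the following property. For every weakly optimal $X\seq V$ of positive dimension there are such a triple and a point $a\in\C^I$ for which
\begin{itemize}[leftmargin=0.8cm]
\item $\langle X\rangle_{\ws}=\{a\}\times T$,
\item $X$ is a component of $W\cap\pr_I^{-1}(a)$,
\item $\dim W=\dim\pr_IW+\dim X$.
\end{itemize}
In particular $\deg X\leq\Delta$.
\end{proposition}

\begin{proof}
Fix the set $I$ of constant coordinates of $X$, the partition of the others into $s$ Hecke classes, and $e=\dim X$. There are $c(n)$ choices, and $\delta(X)=s-e$.

Let $\partial_1,\dots,\partial_s$ be the sums of the $v_i$ over the classes. These commuting fields define a foliation of $E_I^\circ$. A leaf has local parameters $\tau_1,\dots,\tau_s$. On it $x_i$ is constant for $i\in I$, and $x_i=j(g_i\tau_h)$ with $g_i\in\GL_2(\C)$ for $i$ in the $h$-th class. The variety $\langle X\rangle_{\ws}$ is parametrised in this way with rational $g_i$. So a small open piece of $X$ lifts to a connected manifold $\tilde X$ of dimension $e$ in a leaf, on which no $\tau_h$ is constant. Let $\cA$ be the family of all the $\tilde X$.

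For an irreducible $Z\seq E_I$ containing a member of $\cA$, let $\Theta\seq\C^s$ be the space of combinations of the $\partial_h$ that are tangent to $Z$ at a general point. Let $\cT$ consist of those $Z$ for which $\pr Z\seq V$, $\dim\Theta\geq e$, and $\Theta$ lies in no coordinate hyperplane.

We show that a $k$-component $Z\notin\cT$, with $k\geq D$, can be cut in degree $6n^2k$. If $\pr Z\not\seq V$, use an equation of $V$. Otherwise take polynomials $f_\nu$ as in Lemma \ref{lem-hilb}(c), and let $r$ be the generic rank on $Z$ of the matrix $(\partial_hf_\nu)$. Its generic kernel is $\Theta$. By continuity, wherever the rank is $r$ the kernel has dimension less than $e$ or lies in a coordinate hyperplane. Along any $\tilde X\seq Z$ the kernel contains the tangent space of $\tilde X$, so the rank there is less than $r$. Hence an $r\times r$ minor cuts $Z$. Its degree is at most $n(3nk+3)\leq6n^2k$.

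By Lemma \ref{lem-descent}, each $\tilde X$ lies in one of at most $\Delta$ varieties $Z\in\cT$, each of degree at most $\Delta$. Fix such a $Z$ and let $W$ be the closure of $\pr Z$. Near a general point of $Z$ the distribution $\Theta$ is integrable. Its integral manifolds lie in leaves, have dimension at least $e$, and $x_i$ is constant on them exactly for $i\in I$. By Theorem \ref{thm-AS}(a) the Zariski closures of their projections have defect at most $s-e$. So each projection lies in one of the sets
\[F_T=\{x\in V\cap(\C^I\times T):\ \dim_x\big(V\cap(\{\pr_Ix\}\times T)\big)\geq\dim T-s+e\},\]
where $T$ is weakly special without constant coordinates. These sets are Zariski closed and countable in number. Hence $W\seq F_T$ for a single $T$, and this defines the triple. We also see that the general fibres of $W$ over $\C^I$ have dimension at least $e$.

Suppose $\tilde X\seq Z$ and let $\{a\}=\pr_IX$. Since $X\seq F_T$, some component $X'\supseteq X$ of $V\cap(\{a\}\times T)$ satisfies
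\[\delta(X')\leq\dim T-\dim X'\leq s-e.\]
Weak optimality gives $X'=X$. Thus $\dim T\leq s$, so $\langle X\rangle_{\ws}=\{a\}\times T$. Moreover $X$ is a component of the fibre of $W$ over $a$, so the general fibres have dimension exactly $e$.
\end{proof}

\section{Special points}

For an odd prime $p$, let $\cS_p$ be the set of singular moduli in whose CM field $p$ splits. We say that $Y$ has a \emph{weakly special factor} if, after permuting coordinates, $Y=Y_1\times T$ with $T$ weakly special in at least one coordinate. Here $T$ may be a point. If $Y$ is a $k$-component then so is $Y_1$, as one sees by substituting a general point of $T$ into the equations.

\begin{proposition}\label{prop-CM}
Let $Y\seq\C^n$ be a $k$-component which is not weakly special. There is a set of odd primes, with product at most $(2k)^{Cn^4}$, such that for every other odd prime $p$ the variety $Y$ can be cut for $\cS_p^n$ in degree $p^{Cn}k$.
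\end{proposition}

\begin{proof}
We may assume that $Y$ has no weakly special factor. In particular it has no constant coordinate, and $d=\dim Y\geq1$. For $N=(N_1,\dots,N_n)$ let $Y_0(N)\seq\C^{2n}$ be defined by the equations $\Phi_{N_i}(x_i,x_i')=0$. Both of its projections $\pi_1,\pi_2$ to $\C^n$ are finite and flat. Write $\mathbf1=(1,\dots,1)$. Call $p$ \emph{bad} if $(Y\times Y')\cap Y_0(N)$ has dimension $d$ for some $\Aut(\C)$-conjugate $Y'$ of $Y$ and some $N\in\{1,p,p^2\}^n\setminus\{\mathbf1\}$.

\smallskip
\emph{Step 1: there are few bad primes.} Let $p_1,\dots,p_r$ be distinct bad primes. They are bad for all conjugates of $Y$, and cyclic isogenies of coprime degrees compose to a cyclic isogeny. So there are a conjugate $Y'$ and an irreducible $R\seq(Y\times Y')\cap Y_0(N)$ of dimension $d$, with $p_1\cdots p_r$ dividing $N_1\cdots N_n$. The variety $R$ dominates both factors and $\delta(R)=\delta(Y)$. Choose a weakly optimal $X\supseteq R$ in $Y\times Y'$ with $\delta(X)\leq\delta(Y)$.

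Let $s$ be the number of Hecke classes on $X$ consisting only of primed coordinates. Then
\[\delta(X)=\delta(Y)+s-\operatorname{trdeg}\big(\C(X)/\C(Y)\big).\]
So representatives of these $s$ classes are algebraically independent over $\C(Y)$. The primed coordinates in the other classes are algebraic over $\C(Y)$. If $s>0$, this gives a weakly special factor of $Y'$, hence of $Y$. Thus $s=0$.

Consequently each $x_i'$ is in the class of some $x_h$ on $X$. Then $x_h$ and $x_i$ are related on $R$, hence on $Y$ and on $X$. So $x_i$ and $x_i'$ satisfy a modular equation on $X$, and restricting to $R$ shows that its level is $N_i$. Therefore $N_i\leq\deg X\leq\Delta(2n,k^n)$, and
\[p_1\cdots p_r\leq\Delta(2n,k^n)^n\leq(2k)^{Cn^4}.\]

\smallskip
\emph{Step 2: conjugates at bounded Hecke distance.} We claim that for every odd $p$ there is a list of at most $2\cdot3^n$ pairs $(N,Y')\neq(\mathbf1,Y)$, with $N\in\{1,p,p^2\}^n$ and $Y'$ conjugate to $Y$, such that $Y\cap\cS_p^n$ is covered by the sets $\pi_1\big((Y\times Y')\cap Y_0(N)\big)$.

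If $Y$ is not defined over $\Q(\cS_p)$, take the single pair $(\mathbf1,Y')$, where $Y'\neq Y$ is a conjugate over that field. So assume that it is.

Fix an embedding $\overline\Q\seq\overline\Q_p$. For $u\in\Q_p^\times$ let $[u]\in\Gal(\overline\Q_p/\Q_p)$ lift its Artin symbol. Let $x=j(\Lambda)\in\cS_p$, where $\Lambda$ is a lattice in the CM field $K$. By the main theorem of complex multiplication \cite[Chapter 10]{Lan}, $[u]$ acts on $x$ by multiplying $\Lambda_p\seq K\otimes\Q_p=\Q_p^2$ by $(u^{-1},1)$, leaving the other localisations unchanged. Up to a diagonal matrix, $\Lambda_p$ equals
\[O_e=\{(\alpha,\beta)\in\Z_p^2:\alpha\equiv\beta\bmod p^e\}\]
for some $e=e(x)\geq0$. Put $\sigma_{-1}=[p]$ and $\sigma_f=[1+p^f]$ for $f\geq0$. Then:
\begin{itemize}[leftmargin=0.8cm]
\item if $e(x)=0$, then $\Phi_p(x,\sigma_{-1}x)=0$;
\item if $e(x)\leq f$, then $\sigma_fx=x$;
\item if $e(x)=f+1\geq1$, then $\Phi_{p^2}(x,\sigma_fx)=0$, because $O_{f+1}$ and its translate are distinct sublattices of index $p$ in $O_f$.
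\end{itemize}

Let $f_0\geq0$ be least such that $\sigma_fY=Y$ for all $f\geq f_0$. Let $x\in Y\cap\cS_p^n$ and $e=\max_ie(x_i)$. If $e>f_0$, put $x'=\sigma_{e-1}x$ and $Y'=Y$. If $e\leq f_0$, put $x'=\sigma_{f_0-1}x$ and $Y'=\sigma_{f_0-1}Y$. In both cases $x'\in Y'$ and $(x,x')\in Y_0(N)$ for some $N\in\{1,p,p^2\}^n$. We have $N\neq\mathbf1$ if $e>f_0$ or $f_0=0$, and $Y'\neq Y$ otherwise. This proves the claim.

\smallskip
\emph{Step 3: the cut.} Suppose $p$ is not bad, and let $(N,Y')$ be on the list. Each of $\pi_1^{-1}Y$ and $\pi_2^{-1}Y'$ has at most $(4p^2)^n$ components. These are $4p^2k$-components of dimension $d$ and degree at most $(4p^2)^n\deg Y$. No component is common to the two preimages. By Lemma \ref{lem-sep}(b) and Step 2, $Y\cap\cS_p^n$ lies in a variety of dimension less than $d$ and degree at most $p^{Cn}k\deg Y$. Lemma \ref{lem-sep}(a), with $p^{Cn}k$ in place of $k$, finishes the proof.
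\end{proof}

\section{$\Gamma$-special subvarieties in $Y(1)^n$}\label{sec-ML}

Let $\F$ be the algebraic closure of $\C(t)$ in the field of Puiseux series at $t=0$, with the derivation $d/dt$. Fix $I\seq\{1,\dots,n\}$ and elements $\chi_i\in\F$ for $i\notin I$. On the polynomial ring $\F[E_I]$ consider the derivation
\[\partial=\frac{d}{dt}+\sum_{i\notin I}\big(v_i+\chi_i\partial_{z_i}\big).\]
Call $q\in E_I^\circ(\F)$ \emph{horizontal} if $x_i\in\C$ for $i\in I$, and for $i\notin I$ the $i$-th triple is the jet of a solution of $\chi(x_i)=\chi_i$. For such a point $(\partial f)(q)=f(q)'$. Call a variety \emph{invariant} if its ideal is stable under $\partial$.

\begin{lemma}[cf.\ \cite{FS}]\label{lem-inv}
Let $Z\seq E_I$ be a $k$-component over $\F$ which meets $E_I^\circ$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=0.8cm]
\item If $Z$ is not invariant, it can be cut for the horizontal points in degree $3nk+3$.
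\item If $Z$ is invariant, the closure of $\pr Z$ is $Y_\F\times\{b\}\times T_\F$, where $Y\seq\C^I$ is a $k$-component, $b$ is a tuple from $\F$, and $T$ is weakly special without constant coordinates. Any factor may be absent. Moreover $\dim Z=\dim Y+3\dim T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{lem-hilb}(c), some $f$ of degree at most $3nk$ vanishes on $Z$ while $\partial f$ does not. The polynomial $\partial f$ vanishes at the horizontal points of $Z$.

(b) The ideal of the projection of $Z$ to $\A^I$ is stable under differentiation of coefficients, so it defines a variety $Y$ over $\C$. In the differential field $\F(Z)$ the $x_i$ with $i\in I$ are constants. The others are non-constant solutions of $\chi(x_i)=\chi_i$. Let $b$ consist of those among the latter which lie in $\F$, and let $J$ index a set of representatives of the Hecke classes of the rest. Differentiating the modular equations shows that all jets are algebraic over $\F$ and the jets indexed by $J$.

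We claim that the $3|J|$ coordinates indexed by $J$ are algebraically independent over $\F(Y)$. Form the differential field $\F(Z^N)$ and adjoin solutions $w_i$ of $\Sch(w_i)=\chi_i$ for $i\in J$. The $N|J|$ copies of the $x_i$, $i\in J$, satisfy no modular relation, since different copies are algebraically independent over $\F$. Consider the field generated over the constants by their jets, $t$, and the $w_i,w_i',w_i''$. By Theorem \ref{thm-AS}(b) its transcendence degree is at least $3N|J|+1$. If the claim failed, it would be at most $N(3|J|-1)+3n+1$. This is impossible for $N>3n$.

Thus $\dim Z=\dim Y+3|J|$ and $Z=Y_\F\times Z'$, where the $x$-coordinates of $Z'$ are dense in some $\{b\}\times T_\F$ with $\dim T=|J|$. Substitute a general point of $Z'$ into the equations of degree at most $k$ having $Z$ as a component, and expand their coefficients in a $\C$-basis of $\F$. This shows that $Y$ is a $k$-component.
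\end{proof}

Let $\Gamma=\overline\Xi^{\,n}$ have finite rank, and let $\xi_1,\dots,\xi_r$ represent the distinct non-special Hecke orbits in $\overline\Xi$. The roots of $\Phi_N(\xi_h,X)$ are simple, and correspond to the cyclic subgroups of order $N$ of an elliptic curve with invariant $\xi_h$. So $\SL_2(\hat\Z)^r$ acts on the union of these $r$ orbits.

\begin{lemma}\label{lem-galois}
There is a subgroup of finite index $B$ in $\SL_2(\hat\Z)^r$ each element of which acts on these orbits as an automorphism of $\C$ fixing $\xi_1,\dots,\xi_r$ and all singular moduli.
\end{lemma}

\begin{proof}
For $r$ pairwise geometrically non-isogenous elliptic curves without complex multiplication over a number field, the Galois image in $\GL_2(\hat\Z)^r$ contains an open subgroup of $\SL_2(\hat\Z)^r$ \cite{Ser,Lom}. The same follows over a finitely generated field, by choosing a specialisation which preserves the endomorphisms of the product \cite{Noo}. The singular moduli generate a metabelian extension of $\Q$. So it suffices to observe, twice, that the closed commutator subgroup of an open subgroup of $\SL_2(\hat\Z)^r$ is open.
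\end{proof}

Divide $\Gamma$ into at most $(r+1)^n$ parts, by prescribing the set $I$ of special coordinates and, for each $i\notin I$, the generator $\xi_{h(i)}$ in whose orbit the $i$-th coordinate lies. Fix one part $\Gamma_0$ and put $\chi_i=\chi(\xi_{h(i)}+t)\in\C[[t]]$.

If $\Phi_N(\xi_h,x)=0$, let $\hat x\in\C[[t]]$ be the root of $\Phi_N(\xi_h+t,X)$ with $\hat x(0)=x$. Writing $\xi_h+t=j(w(t))$, we have $\hat x=j(gw(t))$ for a rational matrix $g$. Hence $\chi(\hat x)=\chi(\xi_h+t)$ and $\hat x'(0)\neq0$. Therefore each $a\in\Gamma_0$ has a horizontal \emph{lift} $q$, formed by the $a_i$ for $i\in I$ and the jets of the $\hat a_i$ for $i\notin I$. Its coordinates lie in $\C[[t]]$, we have $q(0)\in E_I^\circ(\C)$, and $\pr q(0)=a$.

\begin{proposition}\label{prop-lift}
Let $\mathcal P\seq E_I(\F)$ be any set of lifts, and let $\mathcal P(0)\seq E_I(\C)$ be the set of their values at $t=0$. Then for all $l\geq1$,
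\[H(\mathcal P,l)\leq2H\big(\mathcal P(0),\,127nBl\big).\]
\end{proposition}

\begin{proof}
Let $\mu=H(\mathcal P,l)$ and $\mu_0=H(\mathcal P(0),127nBl)$. Choose points $q_1,\dots,q_\mu\in\mathcal P$ and monomials $f_1,\dots,f_\mu$ of degree at most $l$ with $\mathcal D=\det\big(f_\nu(q_i)\big)\neq0$. Let $L\seq\C((t))$ be the splitting field over $\C(t)$ of the finitely many polynomials $\Phi_N(\xi_h+t,X)$ involved. For $f\in L$ let $\operatorname{ht}(f)$ be the degree of its polar divisor, divided by $[L:\C(t)]$.

\smallskip
\emph{The poles of $\mathcal D$.} Since $\Phi_N$ is irreducible with equal partial degrees, $\operatorname{ht}(\hat x)=1$. The extension $\C(t,\hat x)/\C(t)$ is ramified over at most two finite points. So $\operatorname{ht}(f')\leq2\operatorname{ht}(f)+2$ for $f\in\C(t,\hat x)$. Thus $\operatorname{ht}(\hat x')\leq4$ and $\operatorname{ht}(\hat x'')\leq10$, and the three coordinates of the jet of $\hat x$ have heights at most $1$, $6$ and $14$. Estimating the determinant row by row, we get
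\[\operatorname{ht}(\mathcal D)\leq21nl\mu.\]

\smallskip
\emph{The zero at $t=0$.} Put $s=42nBl$. For every lift $q$, Taylor's formula gives
\[f_\nu(q)\equiv\sum_{i<s}\frac{t^i}{i!}\,(\partial^if_\nu)|_{t=0}\big(q(0)\big)\pmod{t^s}.\]
The polynomials $(\partial^if_\nu)|_{t=0}$ do not depend on $q$, and have degree at most $l+3s\leq127nBl$. On polynomials of this degree, the evaluations at $q_1(0),\dots,q_\mu(0)$ satisfy at least $\mu-\mu_0$ independent linear relations over $\C$. Row operations over $\C$ therefore make $\mu-\mu_0$ rows divisible by $t^s$, and
\[\ord_{t=0}\mathcal D\geq s(\mu-\mu_0).\]

\smallskip
\emph{The other zeros.} By monodromy, $\Gal(L/\C(t))$ permutes the $\hat x$ through a subgroup of $\SL_2(\Z)^r$. On the other hand, an automorphism $\sigma$ of $\C$ fixing the $\xi_h$ acts on power series through their coefficients, and $\sigma\hat x=\widehat{\sigma x}$. By Lemma \ref{lem-galois}, a proportion of at least $1/B$ of the elements $\gamma\in\Gal(L/\C(t))$ act on the $\hat x$ in the same way as some such $\sigma$ which also fixes the singular moduli. Both $\gamma$ and $\sigma$ commute with $d/dt$. So $\gamma\mathcal D=\sigma\mathcal D$, and this series has the same order as $\mathcal D$.

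The place $t=0$ splits completely in $L$, and $\mathcal D$ has as many zeros as poles. Hence $s(\mu-\mu_0)/B\leq21nl\mu$, that is, $\mu\leq2\mu_0$.
\end{proof}

For an irreducible affine variety $Z$ over $\F$, let $Z(0)$ be its specialisation at $t=0$, namely the affine part of its flat limit. It is empty or of pure dimension $\dim Z$, and its degree is at most $\deg Z$. It contains $q(0)$ for every $q\in Z$ with coordinates in $\C[[t]]$.

\begin{proof}[Proof of Theorem \ref{thm-ML}]
Fix a part $\Gamma_0$, and let $\cA$ be the set of lifts of the points of $V\cap\Gamma_0$. Let $\cT$ be the class of irreducible $Z\seq E_I$ over $\F$ for which $\overline{\pr Z}(0)$ is a weakly special subvariety of $V$.

Let $Z\notin\cT$ be a $k$-component meeting $\cA$, with $k\geq D$. When $Z$ is invariant we use the notation of Lemma \ref{lem-inv}(b). In that case $b$ consists of coordinates of a lift, and $\overline{\pr Z}(0)=Y\times\{b(0)\}\times T$. One of the following three cases occurs.

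\smallskip
(i) \emph{$Z$ is not invariant.} Then it can be cut in degree $3nk+3$.

\smallskip
(ii) \emph{$Z$ is invariant, and an equation $f$ of $V$ does not vanish on $Y\times\{b(0)\}\times T$.} Let $d=\dim Z$, let $q\in\cA\cap Z$, and let $Z_1$ be a component of $Z(0)$ through $q(0)$. We claim that $f$ does not vanish on $Z_1$.

Let $J$ be as in the proof of Lemma \ref{lem-inv}. The jets of the coordinates in $b$ are constant on $Z_1$. Any other $x_i$ with $i\notin I\cup J$ satisfies an equation $\Phi=\Phi_N(x_h,x_i)=0$ with $h\in J$. The polynomials $\Phi$, $\partial\Phi$, $\partial^2\Phi$ have constant coefficients and vanish on $Z$, hence on $Z_1$. Near $q(0)$ they determine $x_i,y_i,z_i$ in turn from $x_h,y_h,z_h$, because $q(0)\in E_I^\circ$ and $\partial\Phi/\partial x_i\neq0$ at non-special points. So the projection $Z_1\to Y\times\C^{3|J|}$ is generically finite. Since $\dim Z_1=\dim Y+3|J|$, it is dominant. Hence $\pr Z_1$ is dense in $Y\times\{b(0)\}\times T$, which proves the claim.

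As $f(q(0))=0$, we have $d\geq1$, and $(\cA\cap Z)(0)$ lies in a variety of dimension $d-1$ and degree at most $D\deg Z$. Put $\beta=127nB$. Proposition \ref{prop-lift} and Lemma \ref{lem-hilb}(a) give
\[H(\cA\cap Z,l)\leq2D\deg Z\binom{\beta l+d-1}{d-1}\leq\frac{2dD\beta^{d-1}}{l}\,\deg Z\binom{l+d}{d}.\]
For $l=4m^2\beta^mk$ this is less than $H(Z,l)$, by Lemma \ref{lem-hilb}(b). So $Z$ can be cut in degree $ck$.

\smallskip
(iii) \emph{$Z$ is invariant and $Y$ is not weakly special.} This requires $I\neq\emptyset$. Only finitely many CM fields occur in $\Gamma$, and the primes splitting in all of them have positive density. By Proposition \ref{prop-CM}, one such prime $p\leq c\log2k$ lies outside the exceptional set of $Y$. So $Y$, and hence $Z$, can be cut in degree $ck(\log2k)^{Cn}$.

\smallskip
Now apply Lemma \ref{lem-descent} with $k_0=D$ and $m=3n-2|I|$. If $I=\emptyset$ we may take $k_*\leq cD$. Otherwise we may take $k_*\leq cD(\log2D)^{Cn^2}$. In both cases $\sum\deg P_\nu\leq cD^{3n}$. If $|I|=n$ the bound is $cD^n(\log2D)^{Cn^3}$.

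Let $T_1$ be a maximal $\Gamma$-special subvariety of $V$, and choose a part $\Gamma_0$ which meets it. Then $T_1\cap\Gamma_0$ is dense in $T_1$, as one sees by applying $\GL_2^+(\Q)$ to the parameters of $T_1$. So $T_1$ lies in some $\overline{\pr P_\nu}(0)$. That variety lies in a weakly special subvariety of $V$, which must equal $T_1$ by maximality. Hence $T_1=\overline{\pr P_\nu}(0)$ and $\deg T_1\leq\deg P_\nu$. Summing over $\nu$ and over the parts of $\Gamma$ proves the theorem.
\end{proof}

\section{$\Gamma$-atypical subvarieties in $Y(1)^n$}

We prove a stronger statement about optimal varieties. The varieties it counts are the $\Gamma$-optimal ones with $\Gamma$-special weakly special closure, as considered in \cite[Section 5]{Asl}.

\begin{theorem}\label{thm-opt}
Let $\Gamma$ be finitely generated and let $V\seq Y(1)^n$ be defined in degree $D$. The weakly optimal $X\seq V$ with $\langle X\rangle_{\ws}$ $\Gamma$-special have total degree at most $c(\Gamma)D^{9n^2}$.
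\end{theorem}

\begin{proof}
If $X$ is a point, it is a maximal $\Gamma$-special subvariety and Theorem \ref{thm-ML} applies. Otherwise take $(I,T,W)$ and $a$ from Proposition \ref{prop-geom}. Then $a\in\overline\Xi^{\,I}$ and $|I|\leq n-1$.

Let $Q$ be the closure of $\pr_IW$, and let $Q_\nu$ be the set of points at which $Q$ has multiplicity at least $\nu$. This set is defined in degree $\deg Q\leq\Delta$. Indeed, if $Q\neq\C^I$, the multiplicity at a point is the least multiplicity at its image of the divisors $\pi_*Q$, where $\pi$ ranges over the linear projections to $\C^{\dim Q+1}$ whose centre avoids the projective closure of $Q$.

Let $\nu$ be the multiplicity of $Q$ at $a$. We claim that $a$ is an isolated point of $Q_\nu$. Suppose that $a\in R\seq Q_\nu$ for a weakly special curve $R$. Multiplicity is additive over the analytic branches of $Q$ at $a$, and upper semicontinuous on each of them. So every branch contains the germ of $R$ at $a$.

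Let $x$ be a general point of $X$, and intersect $W$ with a general linear space of codimension $\dim X$ through $x$. The resulting germ has dimension at least $\dim Q$ and is finite over $(Q,a)$. So it covers a branch of $Q$. Hence $x$ is a limit of points of $W$ lying over $R\setminus\{a\}$. Since $x$ is general, some component $X'$ of $W\cap\pr_I^{-1}R$ strictly contains $X$. But $X'\seq R\times T$, so
\[\delta(X')\leq(\dim T+1)-(\dim X+1)=\delta(X).\]
This contradicts weak optimality and proves the claim.

There are at most $c\Delta$ triples, and at most $\Delta$ values of $\nu$ for each. Theorem \ref{thm-ML}, applied to $Q_\nu$, leaves at most $c\Delta^{3|I|}$ choices of $a$. Each fibre of $W$ has degree at most $\Delta$. The total is at most $c\Delta^{3|I|+3}\leq c\Delta^{3n}\leq cD^{9n^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-atyp}]
It suffices to check that a maximal $\Gamma$-atypical $X$ is weakly optimal (cf.\ \cite[Lemma 4.2]{AD}). Suppose $X\subsetneq X'\seq V$ with $\delta(X')\leq\delta(X)$. Atypicality gives $\delta(X)<\dim S-\dim V$. So a component of $V\cap\langle X'\rangle_{\ws}$ containing $X'$ is atypical in $S$. Its weakly special closure contains $\langle X\rangle_{\ws}$ and is therefore $\Gamma$-special. This contradicts the maximality of $X$.
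\end{proof}

\section{Infinitely many CM fields}

In this section we assume (Z). The constants $C$ may now depend on $\theta$, and $\kappa$ denotes constants depending only on $n$ and $\theta$. We first count points of bounded discriminant, keeping track of the dimension.

\begin{lemma}\label{lem-count}
Let $V\seq\C^n$ be defined in degree $D$, and let $M\geq3$. At most $(2D\log M)^{Cn^5}$ isolated special points of $V$ have all discriminants at most $M$ in absolute value.
\end{lemma}

\begin{proof}
By (Z) and the explicit formula \cite[Chapters 19--20]{Dav}, a quadratic character $\psi$ of conductor $f$ satisfies $\sum_{p\leq P}\psi(p)\log p\ll P^\theta\log^2(fP)$. Take at most $n$ quadratic fields with discriminants bounded by $M$, and average over the characters of their compositum. The sum of $\log p$ over the odd primes $p\leq P$ splitting in all of them is then at least
\[2^{-n-1}P-CP^\theta\log^2(M^nP).\]

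Let $Y$ be a $k$-component which is not weakly special, and put $P=(2^n\log3kM)^C$ with $C$ large. The sum above exceeds the logarithm of the product of the exceptional primes in Proposition \ref{prop-CM}. So each special point with discriminants bounded by $M$ lies in $\cS_p^n$ for some non-exceptional $p\leq P$. Multiplying the corresponding polynomials, we cut $Y$ for all these points in degree $P^{Cn}k$. A variety not contained in $V$ is cut, for the points of $V$, by an equation of $V$.

Apply Lemma \ref{lem-descent} to the points being counted, with $\cT$ the class of weakly special subvarieties of $V$, $k_0=D$ and $k_{i+1}=(2^n\log3k_iM)^{Cn}k_i$. By induction $\log k_i\leq Cn^4\log(2D\log M)$ for $i\leq n+1$. Each of our points is isolated, so it is one of the $P_\nu$. There are at most $k_*^n$ of these.
\end{proof}

To remove the bound on the discriminants we apply this to a tuple of many points at once. This is a quantitative use of the idea behind automatic uniformity \cite{Sca}.

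\begin{proposition}\label{prop-Z}
Let $Y\seq\C^n$ be irreducible of degree at most $D$ and not weakly special. Then $Y$ can be cut for the set of all special points in degree $(2D)^\kappa$.
\end{proposition}

\begin{proof}
We may assume that $Y$ has no weakly special factor. A non-isolated point lies on a maximal weakly special $X\seq Y$ of positive dimension, and $X$ is weakly optimal. Its triple in Proposition \ref{prop-geom} satisfies $W=\overline{\pr_IW}\times T$, so $W\neq Y$. Hence the non-isolated points can be cut in degree $c(n)\Delta^2$. It remains to cut the set $A$ of isolated special points.

Put $D_1=c_nD^{3n}$, where $c_n$ is large in terms of $n$, and suppose that $Y$ cannot be cut for $A$ in degree $D+D_1$. Let $a_1\in A$ be arbitrary. Extend it to $a_1,\dots,a_s\in A$, with $s\leq(2D)^\kappa$, such that every polynomial of degree at most $D+D_1$ vanishing at these points vanishes on $Y$. Put $\rho=H(Y,D)$. Let $\Omega\seq\C^{ns}$ be the variety of $s$-tuples of points imposing at most $\rho$ conditions on polynomials of degree at most $D$. It is defined over $\Q$, by minors of degree at most $(\rho+1)D$. We claim that $\mathbf a=(a_1,\dots,a_s)$ is an isolated point of $\Omega$.

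Suppose that $\mathbf a$ lies on a weakly special curve $R\seq\Omega$. Let $t$ be a non-constant coordinate on $R$, and let $(b_1,\dots,b_s)\in\F^{ns}$ be the generic point of $R$. Each of its non-constant coordinates $x$ satisfies $\chi(x)=\chi(t)$. Let $Y_*\seq\A^n_\F$ be the zero set of the polynomials of degree at most $D$ vanishing at all the $b_i$. The interpolation matrix has rank $\rho$ at $\mathbf a$ and rank at most $\rho$ on $R$. So these polynomials have a basis with coefficients in the local ring of $R$ at $\mathbf a$, which specialises to a system of equations for $Y$.

It follows that no $b_i$ lies on a variety $\{b\}\times T_\F\seq Y_*$ with $T$ weakly special of positive dimension. Indeed, $b$ would consist of coordinates of $b_i$, and specialising at $\mathbf a$ would show that $a_i$ is not isolated in $Y$.

For each $I\subsetneq\{1,\dots,n\}$ consider those $b_i$ whose set of constant coordinates is $I$. Their jets are horizontal points of $E_I$, for $\chi_i=\chi(t)$. Apply Lemma \ref{lem-descent} to these points, with $\cT$ the class of invariant varieties which contain one of them and project into $Y_*$. By Lemma \ref{lem-inv}(a) we may take $k_*=O_n(D)$. By Lemma \ref{lem-inv}(b) and the previous paragraph, the coordinates $x_h$ with $h\notin I$ take a single value in $\F$ on each member of $\cT$. Therefore the points $a_i$ with $b_i$ non-constant lie on at most $D_1$ hyperplanes of the form $x_h=\mathrm{const}$. Let $g$ be the product of their equations. It does not vanish on $Y$.

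If $\deg f\leq D$ and $f$ vanishes at the remaining points $a_i=b_i$, then $fg$ vanishes at all the $a_i$, so $f$ vanishes on $Y$. Thus the remaining points already impose $\rho$ conditions, and $Y_*=Y_\F$. But some $b_i$ is non-constant. It then traces a weakly special curve in $Y$ through $a_i$. This contradiction proves the claim.

All Galois conjugates of $\mathbf a$ are now isolated points of $\Omega$. Let $M$ be the largest absolute value of a discriminant among the coordinates of $\mathbf a$. By Siegel's class number bound there are $\gg M^{1/4}$ conjugates. Lemma \ref{lem-count} gives
\[M^{1/4}\ll\big(2(\rho+1)D\log M\big)^{C(ns)^5},\]
so $\log M\leq(2D)^\kappa$. Since $a_1$ was arbitrary, this bounds the discriminants of all points of $A$. Applying Lemma \ref{lem-count} to $Y$, we get $|A|\leq(2D)^\kappa$. A product of $|A|$ linear polynomials now cuts $Y$ for $A$.
\end{proof}

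\begin{proof}[Proof of Theorem \ref{thm-Z}]
In Section \ref{sec-ML}, finite generation was used only in case (iii). There $\deg Y\leq k^n$, so Proposition \ref{prop-Z} provides a cut of degree $(2k)^\kappa$. Lemma \ref{lem-descent} then applies with $k_*\leq cD^\kappa$, which gives the bound for $\Gamma$-special subvarieties. The proofs of Theorems \ref{thm-opt} and \ref{thm-atyp} go through with this bound in place of Theorem \ref{thm-ML}.
\end{proof}

\begin{remark}
Take $\Xi$ to be the set of all singular moduli. Under (Z), a subvariety of $Y(1)^n$ of degree $D$ then has at most $(2D)^\kappa$ maximal special subvarieties, whatever its field of definition.
\end{remark}

\end{document}
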